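# A short proof of the Ising critical exponents on random trees and graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dommers, Giardinà and van der Hofstad found the critical temperature and the critical exponents $\boldsymbol\beta,\boldsymbol\delta,\boldsymbol\gamma$ of the Ising model on Galton–Watson trees and locally tree-like graphs, and proved $\boldsymbol\gamma'\ge1$. We derive all of these results from one elementary two-sided estimate, whose proof is the same for every degree distribution. A short additional argument proves the conjectured equality $\boldsymbol\gamma'=1$.

## 1. Introduction

### Setting

Let $D$ be a random variable in $\{0,1,2,\dots\}$ with $0<\mathbb ED<\infty$. Define the forward degree $K$ and its mean by
$$\mathbb P(K=k)=\frac{(k+1)\,\mathbb P(D=k+1)}{\mathbb ED},\qquad \nu=\mathbb EK .$$
Let $T$ be the random tree whose root $o$ has $D$ children and whose other vertices have independent numbers of children distributed as $K$. Write $|v|$ for the generation of $v$, $\bar v$ for its parent, and $T_t$ for the tree up to generation $t$.

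Graphs $G_n$ on $n$ vertices are *locally tree-like* if, for every $t$, the ball of radius $t$ around a uniform vertex converges in law to $T_t$. Random graphs are covered by the remark at the end of Section 2.

The Ising measure on a finite graph gives $\sigma\in\{\pm1\}^V$ a probability proportional to $\exp(\beta\sum_{ij\in E}\sigma_i\sigma_j+B\sum_i\sigma_i)$. We write $\langle\cdot\rangle$ for its expectation and $\langle\cdot\,;\cdot\rangle$ for its covariance. For $B>0$, the magnetization $M(\beta,B)$ and the susceptibility $\chi(\beta,B)$ are defined in two settings.

- For locally tree-like graphs, they are the limits of $M_n=\frac1n\sum_i\langle\sigma_i\rangle$ and $\chi_n=\frac1n\sum_{i,j}\langle\sigma_i;\sigma_j\rangle$.
- On $T$, they are $\mathbb E\langle\sigma_o\rangle$ and $\mathbb E\sum_v\langle\sigma_o;\sigma_v\rangle$. The measure is the limit of the Ising measures on $T_t$ with free or plus boundary condition.

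We show in Section 2 that these limits exist and that the two settings agree. **A value at $B=0$ always means the limit $B\downarrow0$.** Put $\beta_c=\inf\{\beta:M(\beta,0)>0\}$ and $\theta=\tanh\beta$. The symbols $\lesssim,\gtrsim,\asymp$ hide positive constants that depend only on the degree distribution.

### The theorem

**Theorem 1** (Dommers, Giardinà and van der Hofstad [4, Theorems 2.7 and 2.8]). *In both settings $\beta_c=\operatorname{artanh}(1/\nu)$, read as $0$ if $\nu=\infty$ and as $\infty$ if $\nu\le1$. Suppose that $\nu>1$ and that*
$$\mathbb EK^3<\infty,\qquad\text{or}\qquad \mathbb P(D\ge k)\asymp k^{1-\tau}\ \ (k\ge1)\ \text{ for some }\tau\in(3,5].\tag{H}$$
*Then, as $\varepsilon\downarrow0$ and $B\downarrow0$, the magnetization has the following orders in the sense of $\asymp$.*

| | $\mathbb EK^3<\infty$ | $\tau=5$ | $3<\tau<5$ |
|---|---|---|---|
| $M(\beta_c+\varepsilon,0)$ | $\varepsilon^{1/2}$ | $(\varepsilon/\log\frac1\varepsilon)^{1/2}$ | $\varepsilon^{1/(\tau-3)}$ |
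| $M(\beta_c,B)$ | $B^{1/3}$ | $(B/\log\frac1B)^{1/3}$ | $B^{1/(\tau-2)}$ |

*In all three cases $\chi(\beta_c-\varepsilon,0)\asymp\varepsilon^{-1}$ and $\chi(\beta_c+\varepsilon,0)\gtrsim\varepsilon^{-1}$. That is, $\boldsymbol\gamma=1$ and $\boldsymbol\gamma'\ge1$.*

### Previous work

The exponents were predicted in [6, 11]. The critical temperature on trees goes back to Lyons [12]. The reduction from graphs to trees is due to Dembo and Montanari [2] and was extended in [3].

The only proof of the whole of Theorem 1 that I know is that of [4]. It bounds the second and third moments of the cavity field and then expands the tree recursion from above and from below, with separate cases according to $\tau$. It obtains $\beta_c$ from a cutset argument and Lyons's theorem on branching numbers. It obtains $\boldsymbol\gamma'\ge1$ from a size-biased spine decomposition and moment estimates along the spine. The matching bound $\boldsymbol\gamma'\le1$ is left open there, with a heuristic.

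Ayuso Ventura and Berger [1], building on Pemantle and Peres [13], use nonlinear conductances to estimate the near-critical root magnetization on finite Galton–Watson trees with plus boundary and no external field. Their hypotheses, like our function $F$ below, involve truncated moments. The equality $\boldsymbol\gamma'=1$ is known for *annealed* generalized random graphs [5], a different model, governed by a scalar equation.

### What is new

For $1<\nu<\infty$ define
$$F(x)=\mathbb E\big[K\min(Kx,1)^2\big],\qquad x\ge0 .$$
This function is continuous and nondecreasing, and it vanishes only at $0$. Also $F(\lambda x)\le\lambda^2F(x)$ for $\lambda\ge1$, so $x\asymp y$ implies $F(x)\asymp F(y)$.

The main contribution is a short proof of Theorem 1. It passes through the following statement, which has no cases and does not assume (H).

**Theorem 2.** *Suppose only that $1<\nu<\infty$. Then:*

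*(a) $F(M(\beta,0))\asymp\beta-\beta_c$ as $\beta\downarrow\beta_c$.*

*(b) $M(\beta_c,B)\,F(M(\beta_c,B))\asymp B$ for $0\le B\le1$.*

*(c) $\chi(\beta,0)=1+\theta\,\mathbb ED/(1-\theta\nu)$ for $\beta<\beta_c$.*

*(d) $\chi(\beta,0)\gtrsim(\beta-\beta_c)^{-1}$ as $\beta\downarrow\beta_c$.*

The idea is to keep the nonlinear part of the recursion intact. It is a convex function comparable to $\min(x,x^3)$ on the whole half-line. Jensen's inequality bounds its mean from below, and one truncated moment bounds it from above. The resulting Proposition 5 gives $\beta_c$, (a) and (b), and then (d) follows from concavity in $B$. The value of $\tau$ enters only at the end, when we evaluate $F$.

We also prove the bound left open in [4]. To my knowledge it is new.

**Theorem 3.** *If $\nu>1$ and (H) holds, then $\chi(\beta,0)\asymp(\beta-\beta_c)^{-1}$ as $\beta\downarrow\beta_c$. That is, $\boldsymbol\gamma'=1$.*

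Sections 2–4 prove Theorems 1 and 2, and Section 5 proves Theorem 3. We do not need the uniform sparsity hypothesis of [4]. We use two classical facts about Ising models on finite graphs with nonnegative couplings and fields, and only to pass from trees to graphs.

- **GKS** [9]: $\langle\sigma_i\rangle$ is nondecreasing in every coupling and every field.
- **GHS** [8]: $\langle\sigma_i\rangle$ is concave in the uniform field $B\ge0$.

## 2. The tree recursion

The reduction in this section is known [2, 3, 4]. We give a direct proof to keep the paper self-contained.

The case $\beta=0$ is trivial, so let $\beta>0$. For $x\ge0$ put
$$\xi(x)=\operatorname{artanh}(\theta\tanh x),\qquad\text{so that}\qquad \xi'(x)=\frac{\theta}{1+(1-\theta^2)\sinh^2x}.\tag{1}$$
Thus $\xi$ is increasing and strictly concave, with $\xi(0)=0$, $\xi'(0)=\theta$ and $\xi(\infty)=\beta$.

**Lemma 4.** *For $B\ge0$ there are fields $h_v\in[B,\infty)$, $v\in T$, such that*
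$$h_v=B+\sum_{w:\,\bar w=v}\xi(h_w).\tag{2}$$
*Each $h_v$ is the same function of the subtree rooted at $v$. It is nondecreasing in $\beta$, in $B$ and in that subtree, and it is continuous and concave in $B$. Put $\pi_o=1$ and $\pi_w=\pi_{\bar w}\,\xi'(h_w)$. Then in both settings*
$$M=\mathbb E\tanh h_o,\qquad \chi=\mathbb E\Big[\operatorname{sech}^2(h_o)\sum_{v\in T}\pi_v\Big],\tag{3}$$
*and $\chi=\partial M/\partial B$ for $B>0$.*

*Proof.* Let $B>0$ and work first on $T_t$. As a function of $\sigma=\pm1$, $\cosh(\beta\sigma+x)$ is proportional to $e^{\sigma\xi(x)}$. So summing out the descendants of $v$ replaces the field at $v$ by the value $h_v$ given by (2). The recursion starts in generation $t$ from $h^{\rm f}_v=B$ (free) or $h_v^+=\infty$ (plus). In particular $\langle\sigma_o\rangle=\tanh h_o$. Differentiating in the external field at $v$ gives $\langle\sigma_o;\sigma_v\rangle=\operatorname{sech}^2(h_o)\,\pi_v$.

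*The limit $t\to\infty$.* We use the classical contraction argument for concave maps, cf. [10]. Since $\xi$ is strictly concave and $x\xi'(x)\to0$ at infinity,
$$\rho:=\sup_{x\ge B}\frac{x\xi'(x)}{\xi(x)}<1 .$$
Integrating gives $\xi(\lambda x)\le\lambda^\rho\xi(x)$ for $x\ge B$ and $\lambda\ge1$. Suppose $\xi(h^+_w)\le\lambda\,\xi(h^{\rm f}_w)$ for all children $w$ of $v$. Then $h_v^+\le\lambda h_v^{\rm f}$, and so $\xi(h^+_v)\le\lambda^\rho\,\xi(h^{\rm f}_v)$. Starting from $\lambda=\beta/\xi(B)$ in generation $t$, we get $1\le h_v^+/h_v^{\rm f}\to1$ for each fixed $v$.

The free fields increase with $t$, and each is bounded. So both boundary conditions give the same limiting fields, and hence the same limiting measure. The limits satisfy (2). They inherit monotonicity and concavity from the free fields, which have these properties by induction. Concavity gives continuity for $B>0$. This proves (3) on $T$.

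*The derivative.* For the free fields and for their limits, (2) gives $\sum_{\bar w=v}\xi'(h_w)h_w\le\rho h_v$. Hence $\sum_{|v|=\ell}\pi_vh_v\le\rho^\ell h_o$. Since $h_v\ge B$ and $x\operatorname{sech}^2x\le1$,
$$\sum_{|v|=\ell}\langle\sigma_o;\sigma_v\rangle\le\rho^\ell/B .$$
This summable bound is uniform in the tree, in $t$, and in $B$ bounded away from $0$. By dominated convergence, $\chi$ is continuous in $B$. For the same reason we may integrate the identity $\partial_B\langle\sigma_o\rangle=\sum_v\langle\sigma_o;\sigma_v\rangle$ on $T_t$ over $B$, take expectations, and let $t\to\infty$. Thus $\chi=\partial_BM$.

*Graphs.* By GKS, $\langle\sigma_i\rangle$ on $G_n$ lies between its values on the ball of radius $t$ around $i$ with free and with plus boundary condition. Average over $i$, let $n\to\infty$, and then let $t\to\infty$. This gives $M_n\to M$. By GHS, $\chi_n=\partial_BM_n$ lies between the right and left difference quotients of $M_n$. Since $M$ is differentiable, $\chi_n\to\partial_BM$.

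*Zero field.* Define $h_v$ at $B=0$ as its decreasing limit. Then (2) persists. So does (3), by monotone convergence, because $\xi'$ and $\operatorname{sech}^2$ are decreasing. ∎

*Remark.* If the $G_n$ are random, the same bounds give $M_n\to M$ and $\chi_n\to\chi$ in whichever sense local convergence holds: almost surely, in probability, or after taking expectations.

## 3. The main estimate

Assume $\nu<\infty$. Let $h$ be the field at a non-root vertex, and put
$$X=\xi(h)\in[0,\beta],\qquad m=m(\beta,B)=\mathbb EX .$$
By (2), $h=B+X_1+\dots+X_K$, where the $X_i$ are independent copies of $X$, independent of $K$.

Let $g(x)=\theta x-\xi(x)$. This function is convex, and it is positive for $x>0$. Since $\mathbb Eh=B+\nu m$, we have the exact identity
$$\theta B+(\theta\nu-1)\,m=\mathbb E\,g(h).\tag{4}$$

Now let $\nu>1$ and $\beta_*=\operatorname{artanh}(1/\nu)$. At $\beta_*$ we have $\nu^2\theta^3=1/\nu<1$. Fix $\beta_1>\beta_*$ at which $\nu^2\theta^3<1$ still holds. From now on, constants are uniform in $\beta\in[\beta_*,\beta_1]$ and $B\in[0,1]$. In this range
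$$B\lesssim m\qquad\text{and}\qquad M\asymp m.\tag{5}$$
Indeed, $m\ge\xi(B)\ge\xi(1)B$. Also $\mathbb P(D\ge1)\,\mathbb E\tanh X\le M\le B+m\,\mathbb ED$ by (2) and (3), and $\tanh X\asymp X$.

**Proposition 5.** *For $\beta\in[\beta_*,\beta_1]$ and $B\in[0,1]$,*
$$\theta B+(\theta\nu-1)\,m\asymp m\,F(m).\tag{6}$$

*Proof.* Let $\psi(x)=\min(x,x^3)$, so that $xF(x)=\mathbb E\psi(Kx)$. By (1), $g'(x)\asymp\min(x,1)^2$, so $g\asymp\psi$ on $[0,\infty)$. Put
$$\mu=\mathbb E[h\mid K]=B+Km,\qquad A=\mathbb E\psi(\mu).$$
We have $\psi(Km)\le\psi(\mu)\le8\psi(Km)+8\psi(B)$, and $\psi(B)\lesssim\psi(m)\lesssim\mathbb E\psi(Km)$ by (5). Hence $A\asymp mF(m)$. By (4), it remains to show that $\mathbb Eg(h)\asymp A$.

The lower bound is Jensen's inequality given $K$: $\ \mathbb Eg(h)\ge\mathbb Eg(\mu)\asymp A$.

For the upper bound, let $Q=\mathbb E[h^3;\,\mu\le1]$. As in [4], expand $(B+X_1+\dots+X_K)^3$. Given $K$, the terms in which no $X_i$ is repeated have total mean at most $\mu^3$. Therefore
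$$\mathbb E[h^3\mid K]\le K\,\mathbb EX^3+3\mu K\,\mathbb EX^2+\mu^3\le\nu K\,\mathbb EX^3+C\mu^3,$$
where $C=1+\frac9{4(\nu-1)}$. The second step uses $Km\le\mu$ and the AM–GM inequality $3\mu x^2\le(\nu-1)x^3+\frac{9}{4(\nu-1)}\mu^2x$ for $x\ge0$. Taking expectations over the event $\{\mu\le1\}$ gives
$$Q\le\nu^2\,\mathbb EX^3+CA<\infty .$$
On the other hand $X\le\min(\theta h,\beta)$, so
$$\mathbb EX^3\le\theta^3Q+\beta^3\,\mathbb P(\mu>1)\le\theta^3Q+\beta^3A .$$
Since $\nu^2\theta^3\le\nu^2\tanh^3\beta_1<1$, these two inequalities give $Q\lesssim A$. Finally,
$$\mathbb Eg(h)\lesssim\mathbb E\psi(h)\le Q+\mathbb E[h;\,\mu>1]=Q+\mathbb E[\mu;\,\mu>1]\lesssim A.\qquad\blacksquare$$

## 4. Proofs of Theorems 1 and 2

**The critical temperature.** If $\theta\nu\le1$ and $B=0$, then (4) gives $\mathbb Eg(h)\le0$. So all fields vanish almost surely, and $M(\beta,0)=0$.

Next let $1<\nu<\infty$ and $\beta\in(\beta_*,\beta_1]$. For $B\in(0,1]$ we have $m>0$, so (6) gives $F(m)\gtrsim\theta\nu-1>0$, uniformly in $B$. Since $F$ is continuous and $F(0)=0$, it follows that $m(\beta,0)>0$. By (5) and monotonicity, $M(\beta,0)>0$ for all $\beta>\beta_*$. Thus $\beta_c=\beta_*$.

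If $\nu=\infty$, fix $\beta>0$ and choose an integer $L$ with $\theta\,\mathbb E\min(K,L)>1$. Keep only the first $L$ children of each non-root vertex. This can only lower the fields. The argument above never used the relation between $D$ and $K$, so it applies to the smaller tree and gives $M(\beta,0)>0$. Thus $\beta_c=0$.

**Parts (a) and (b).** For (a), put $B=0$ in (6), divide by $m>0$, and use $\theta\nu-1\asymp\beta-\beta_c$. For (b), put $\theta\nu=1$ in (6). In both cases (5) lets us replace $m$ by $M$. Since $F$ is nondecreasing and positive on $(0,\infty)$, it also follows that $M(\beta,0)\to0$ as $\beta\downarrow\beta_c$ and $M(\beta_c,B)\to0$ as $B\downarrow0$.

**Part (c).** For $\beta<\beta_c$ and $B=0$ all fields vanish, so $\pi_v=\theta^{|v|}$. By (3),
$$\chi(\beta,0)=1+\sum_{\ell\ge1}\mathbb ED\,\nu^{\ell-1}\theta^\ell=1+\frac{\theta\,\mathbb ED}{1-\theta\nu}.$$
This is of order $(\beta_c-\beta)^{-1}$ as $\beta\uparrow\beta_c$.

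**Part (d).** We use the argument behind Griffiths's exponent inequality $\boldsymbol\gamma'\ge\boldsymbol\beta(\boldsymbol\delta-1)$ [7]. Let $\beta>\beta_c$ be close to $\beta_c$, so that $M_0=M(\beta,0)$ is positive and small. By continuity there is $B\in(0,1]$ with $M(\beta_c,B)=2M_0$. By (b) and (a),
$$B\asymp M_0F(M_0)\asymp M_0\,(\beta-\beta_c).$$
Since $M$ is concave in $B$ and nondecreasing in $\beta$,
$$\chi(\beta,0)\ge\frac{M(\beta,B)-M_0}{B}\ge\frac{M(\beta_c,B)-M_0}{B}=\frac{M_0}{B}\asymp\frac1{\beta-\beta_c}.$$
This proves Theorem 2.

**The table in Theorem 1.** It remains to evaluate $F(x)$ as $x\downarrow0$. If $\mathbb EK^3<\infty$, then $F(x)/x^2\to\mathbb EK^3$ by monotone convergence.

For a power law, $\mathbb P(K\ge k)=\mathbb E[D;\,D>k]/\mathbb ED\asymp k^{2-\tau}$. Moreover,
$$xF(x)=\mathbb E\psi(Kx)=3x^3\int_0^{1/x}u^2\,\mathbb P(K>u)\,du+x\int_{1/x}^\infty\mathbb P(K>u)\,du.\tag{7}$$
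The first term has order $x^{\tau-2}$ if $\tau<5$, and order $x^3\log(1/x)$ if $\tau=5$. The second has order $x^{\tau-2}$. Hence
$$F(x)\asymp\begin{cases}x^2,&\mathbb EK^3<\infty,\\ x^2\log(1/x),&\tau=5,\\ x^{\tau-3},&3<\tau<5.\end{cases}$$
Inserting this in (a) and (b) gives the table. For $\tau=5$, note that if $x\to0$ and $x^a\log(1/x)\asymp y$, then $\log(1/x)\asymp\log(1/y)$, and so $x\asymp(y/\log(1/y))^{1/a}$.

The claims about $\chi$ are (c) and (d). Theorem 1 is proved. ∎

## 5. The exponent $\boldsymbol\gamma'$ equals one

By Theorem 2(d), only the upper bound in Theorem 3 remains. Let $B=0$ and let $\beta\in(\beta_c,\beta_1]$ be close to $\beta_c$, so that $m$ is positive and small. Put
$$r(x)=\xi(x)-x\xi'(x)\ge0 .$$

**Step 1: a telescoping sum.** By (2), $h_v=\sum_{\bar w=v}\big(r(h_w)+\xi'(h_w)h_w\big)$. Multiply by $\pi_v$ and sum over a generation:
$$\sum_{|v|=\ell}\pi_vh_v=\sum_{|w|=\ell+1}\pi_{\bar w}\,r(h_w)+\sum_{|w|=\ell+1}\pi_wh_w .$$
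All terms are nonnegative, so summing over $\ell$ gives
$$\sum_{w\ne o}\pi_{\bar w}\,r(h_w)\le h_o.\tag{8}$$

**Step 2: decoupling the two factors.** For $w\ne o$, delete $w$ and its descendants. Let $\tilde\pi_w$ be the value of $\pi_{\bar w}$ in the remaining tree.

The deletion changes only the fields at ancestors of $w$. It lowers $h_{\bar w}$ by $\xi(h_w)\le\beta$. Since $0\le\xi'\le\theta$, it lowers the field $j$ generations above $\bar w$ by at most $\beta\theta^j$. By (1), $-2\le(\log\xi')'\le0$. Therefore
$$\pi_w\le\pi_{\bar w}\le\tilde\pi_w\le e^{2\beta/(1-\theta)}\,\pi_{\bar w},$$
with a constant that does not depend on the depth of $w$.

Label vertices by finite sequences of integers in the usual way. Given that the label $w$ occurs in $T$, the field $h_w$ is a copy of $h$ and is independent of $\tilde\pi_w$. Taking expectations in (8) and using (3), we obtain
$$m\,\mathbb ED=\mathbb Eh_o\gtrsim\mathbb E\sum_{w\ne o}\tilde\pi_w\,r(h_w)=\mathbb Er(h)\cdot\mathbb E\sum_{w\ne o}\tilde\pi_w\ge\mathbb Er(h)\,\big(\chi(\beta,0)-1\big).\tag{9}$$

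**Step 3: a lower bound on $\mathbb Er(h)$.** By (1), $r'(x)=-x\xi''(x)$ is nonnegative, and it is of order $x^2$ on $[0,1]$. So
$$r(x)\gtrsim\min(x,1)^3\ge(1-e^{-x})^3 .$$
Since $0\le X\le\beta_1$, we have $\mathbb Ee^{-X}\le1-cm\le e^{-cm}$ with $c=e^{-\beta_1}$. Consequently
$$\mathbb E[1-e^{-h}\mid K]\ge1-e^{-cKm}\gtrsim\min(Km,1).$$
Jensen's inequality given $K$ now yields $\mathbb Er(h)\gtrsim\mathbb E[\min(Km,1)^3]$.

Under (H), $\mathbb E[\min(Kx,1)^3]\asymp xF(x)$ as $x\downarrow0$. Indeed, if $\mathbb EK^3<\infty$, both sides have order $x^3$. For a power law, the left side is the first term in (7), whose order is at least that of the second. Hence, by (6),
$$\mathbb Er(h)\gtrsim mF(m)\asymp(\beta-\beta_c)\,m .$$
Substituting in (9) and dividing by $m$ gives $\chi(\beta,0)-1\lesssim(\beta-\beta_c)^{-1}$. This proves Theorem 3. ∎

## References

1. I. Ayuso Ventura and Q. Berger, *Non-linear conductances of Galton–Watson trees and application to the (near) critical random cluster model*, arXiv:2404.11564.
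2. A. Dembo and A. Montanari, *Ising models on locally tree-like graphs*, Ann. Appl. Probab. 20 (2010), 565–592.
3. S. Dommers, C. Giardinà and R. van der Hofstad, *Ising models on power-law random graphs*, J. Stat. Phys. 141 (2010), 638–660.
4. S. Dommers, C. Giardinà and R. van der Hofstad, *Ising critical exponents on random trees and graphs*, Comm. Math. Phys. 328 (2014), 355–395. Theorem numbers refer to arXiv:1211.3005.
5. S. Dommers, C. Giardinà, C. Giberti, R. van der Hofstad and M. L. Prioriello, *Ising critical behavior of inhomogeneous Curie–Weiss models and annealed random graphs*, Comm. Math. Phys. 348 (2016), 221–263.
6. S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, *Ising model on networks with an arbitrary distribution of connections*, Phys. Rev. E 66 (2002), 016104.
7. R. B. Griffiths, *Ferromagnets and simple fluids near the critical point: some thermodynamic inequalities*, J. Chem. Phys. 43 (1965), 1958–1968.
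8. R. B. Griffiths, C. A. Hurst and S. Sherman, *Concavity of magnetization of an Ising ferromagnet in a positive external field*, J. Math. Phys. 11 (1970), 790–795.
9. D. G. Kelly and S. Sherman, *General Griffiths' inequalities on correlations in Ising ferromagnets*, J. Math. Phys. 9 (1968), 466–484.
10. M. A. Krasnosel'skii, *Positive Solutions of Operator Equations*, Noordhoff, 1964.
11. M. Leone, A. Vázquez, A. Vespignani and R. Zecchina, *Ferromagnetic ordering in graphs with arbitrary degree distribution*, Eur. Phys. J. B 28 (2002), 191–197.
12. R. Lyons, *The Ising model and percolation on trees and tree-like graphs*, Comm. Math. Phys. 125 (1989), 337–353.
13. R. Pemantle and Y. Peres, *The critical Ising model on trees, concave recursions and nonlinear capacity*, Ann. Probab. 38 (2010), 184–206.
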